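# Sharp Gevrey asymptotics and exponentially accurate eigenvalues for two-dimensional magnetic wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the semiclassical magnetic Laplacian on a surface whose field has a positive non-degenerate minimum. If the metric and the field are Gevrey of order $s\ge1$ near that point, we bound the remainder in the Helffer–Kordyukov expansion uniformly in $h$, in the order of truncation, and in the index of the eigenvalue. For analytic data this determines the first $c/h$ eigenvalues up to $O(e^{-c/h})$. We also prove that, for analytic data, the WKB series describe the true eigenfunctions with exponentially small error in the amplitude. The Gevrey order $2s-1$ of the expansion is optimal.

## 1. Introduction

Let $(M,g)$ be a smooth compact connected oriented Riemannian surface, and let $\mathbf A$ be a smooth real 1-form with $d\mathbf A=b\,dx_g$. Let $\lambda_0\le\lambda_1\le\cdots$ be the Dirichlet eigenvalues of
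$$H=(ih\,d+\mathbf A)^*(ih\,d+\mathbf A).$$
Throughout, $b$ attains its minimum $b_0>0$ at a unique point $x_0$, which is interior, and $\mathsf H=\frac12\operatorname{Hess}b(x_0)$ is positive definite.

### Previous results

Helffer and Kordyukov [HK1] proved that, for fixed $j$, $\lambda_j$ has a complete expansion in powers of $h^{1/2}$, beginning with
$$hb_0+h^2P_1(j),\qquad P_1(j)=\frac{2\sqrt{\det\mathsf H}}{b_0}\,j+\frac{(\operatorname{Tr}\mathsf H^{1/2})^2}{2b_0}.$$
In the plane, Helffer–Kordyukov [HK2] and Raymond–Vũ Ngọc [RV] removed the half-integer powers. They also described the spectrum below $h(b_0+c)$ modulo $O(h^\infty)$. Morin [Mo] extended the normal form of [RV] to manifolds. These results give no control of the constants as the order of the expansion grows.

Formal WKB eigenfunctions were constructed in [BR, GNRV], and justified in exponentially weighted norms for radial fields [GNRV]. For planar fields that are bounded and holomorphic in a strip and satisfy a further global condition, [GRV] proves decay at scale $1/h$ with a small unspecified rate. The authors of [GRV] expect the WKB approximation to hold with essentially the full WKB weight. This is still listed as unknown in [FGMR], which proves a tunneling formula by another route.

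Exponentially accurate Bohr–Sommerfeld rules are known for scalar analytic operators with one degree of freedom [Du, HZ, Re]. They do not cover $H$, since the reductions above hold only modulo $O(h^\infty)$.

### New results

Fix $s\ge1$ and put $\sigma=2s-1$. Our additional hypothesis is local:

**(G$_s$)** In some chart near $x_0$, the function $b$ and the coefficients of $g$ satisfy $|\partial^\alpha f|\le C^{|\alpha|+1}\alpha!^s$.

Thus (G$_1$) means analyticity near $x_0$.

**Theorem 1.** *Assume (G$_s$). There are real polynomials $P_n$ of degree at most $n$, with $P_0=b_0$, and a constant $C$, such that $|P_n(j)|\le (C(n+|j|)^\sigma)^n$ for $n\ge1$, $j\in\mathbb C$, and*
$$\Big|\frac{\lambda_j}{h}-\sum_{n<N}P_n(j)h^n\Big|\le\big(Ch(N+j)^\sigma\big)^N\tag{1}$$
*for all integers $j\ge0$, $N\ge1$ and all $h\in(0,1]$.*

**Corollary.** *Let $c>0$ be small enough and $N=\lfloor ch^{-1/\sigma}\rfloor$. For small $h$ and all $j\le N$, the eigenvalue $\lambda_j$ is simple and*
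$$\Big|\lambda_j-h\sum_{n<N}P_n(j)h^n\Big|\le he^{-N}.$$
*If $s=1$, there are functions $F_k$, holomorphic in a fixed disc about $0$ and bounded there by $C^{k+1}k!$, such that*
$$\lambda_j=h\sum_{k<N}h^kF_k(hj)+O(e^{-c/h})\quad\text{uniformly for }0\le j\le c/h.$$

**Theorem 2.** *Assume (G$_1$).*

*(a) There are $c,C>0$ such that, for all $j$ and all $h\in(0,1]$, every normalized eigenfunction $u_j$ for $\lambda_j$ satisfies*
$$\|e^{c\operatorname{dist}(\cdot,x_0)^2/h}u_j\|_{L^2(M)}\le C^{j+1}.$$

*(b) Choose a gauge that is analytic near $x_0$, and fix $j$. There are $c,c',C>0$, a neighbourhood $U$ of $x_0$, analytic functions $S,a_k$ on $U$ with $|a_k|\le C^{k+1}k!$, and eigenfunctions $u$ for $\lambda_j$ with $\|u\|\to1$, such that for small $h$*
$$\sup_U\Big|h^{(j+1)/2}e^{S/h}u-\sum_{k\le c/h}h^ka_k\Big|\le e^{-c'/h}.$$
*Here $\operatorname{Re}S\asymp\operatorname{dist}(\cdot,x_0)^2$, and $a_0$ vanishes to order exactly $j$ at $x_0$.*

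In particular, $|u_0|\asymp h^{-1/2}e^{-\operatorname{Re}S/h}$ on a fixed neighbourhood of $x_0$.

**Theorem 3 (optimality).** *Assume (G$_s$). One can modify $b$ in an arbitrarily small neighbourhood of $x_0$, keeping all hypotheses and its 3-jet at $x_0$, so that $|P_n(0)|\ge(cn^\sigma)^n$ for some $c>0$ and all $n\ge2$.*

For such a field and $j=0$, one of the remainders of orders $N$ and $N+1$ in (1) is at least $\frac12(chN^\sigma)^N$, for every $N\ge2$. So $\sigma$ cannot be lowered, and the series can diverge for analytic data. We do not determine the best constants $c$.

**Method.** We use Darboux coordinates, as in [RV, GRV]. We estimate the perturbation series through a Riccati equation in the guiding-centre variable, borrowing the idea of logarithmic perturbation theory [AA]. This gives the uniformity in $j$. The same equation bounds the formal spectral projectors, which lets us show that no eigenvalue is missed.

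## 2. The formal operator

Replacing $(\mathbf A,h)$ by $(\mathbf A/b_0,h/b_0)$, we assume $b_0=1$. The proof works for any bounded range of $h$. Constants $C,c$ may change from line to line.

After a polynomial change of the chart, we have oriented coordinates $q$ centred at $x_0$ with $g=I+O(|q|^2)$. Write $d\mathbf A=B\,dq_1\wedge dq_2$ and set
$$x_1=\int_0^{q_1}B(t,q_2)\,dt,\qquad x_2=q_2.$$
Then $x=q+O(|q|^3)$ and $dx_g=b^{-1}dx$. After a gauge change, $\mathbf A=x_1dx_2$ near $0$. The inverse metric $G(x)$ satisfies $G=I+O(|x|^2)$ and $\det G=b^2$.

Apply the unitary map $u\mapsto b^{-1/2}u$, and put $x=\varepsilon X$ with $\varepsilon=\sqrt h$. Then $H/h$ becomes
$$\sum_{\alpha,\beta}\pi_\alpha G^{\alpha\beta}(\varepsilon X)\pi_\beta+\varepsilon^2V(\varepsilon X),\qquad \pi_1=D_1,\quad\pi_2=D_2-X_1,$$
with $V$ real. By the usual stability properties of Gevrey classes, $G$ and $V$ are Gevrey of order $s$. Let $Q=\sum_l\varepsilon^lQ_l$ be the Taylor series of this operator. Note that $Q_1=0$.

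The operators $Y_1=X_1+\pi_2$ and $Y_2=X_2-\pi_1$ commute with $\pi_1,\pi_2$, and $[\pi_1,\pi_2]=[Y_2,Y_1]=i$. Put $\mathsf a=(\pi_1+i\pi_2)/\sqrt2$. Let $b_2$ be the quadratic part of $b$. Choose a linear combination $\mathsf c$ of $Y_1,Y_2$ with $[\mathsf c,\mathsf c^*]=1$ such that, in symmetric ordering,
$$b_2(Y)=\omega(\mathsf c^*\mathsf c+\tfrac12),\qquad\omega=2\sqrt{\det\mathsf H}.$$

The normalized joint vacuum $\Gamma$ of $\mathsf a,\mathsf c$ is a Gaussian. The vectors $e_{k,m}=\mathsf a^{*k}\mathsf c^{*m}\Gamma/\sqrt{k!m!}$ form an orthonormal basis of $L^2(\mathbb R^2)$. The span $\mathcal P_N$ of those with $k+m\le N$ consists of the functions $p\Gamma$ with $p$ a polynomial of degree at most $N$.

Put $\mathcal P=\bigcup_N\mathcal P_N$ and $K=\mathsf a^*\mathsf a+1$. Let $\Pi$ be the projection onto $\ker\mathsf a$, and $\Pi^\perp=1-\Pi$. For a real constant $\nu$,
$$Q_0=2\mathsf a^*\mathsf a+1,\qquad \Pi Q_2\Pi=(\omega\mathsf c^*\mathsf c+\nu)\Pi.\tag{2}$$
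To see the second identity, express $X$ through $Y$ and $\pi$. The terms quadratic in $Y$ give $\frac12\operatorname{tr}G_2(Y)=b_2(Y)$, where $G_2$ is the quadratic part of $G$. The terms linear in $Y$ are odd in $\pi$ and give zero. The others give a constant.

Hypothesis (G$_s$) implies the following.

**(W)** For $l\ge2$, $Q_l$ is a linear combination of words in $\mathsf a,\mathsf a^*,\mathsf c,\mathsf c^*$, with coefficients of total modulus at most $C^ll^{(s-1)l}$. Each word either has length $l-2$, or has length $l+2$ with first and last letter in $\{\mathsf a,\mathsf a^*\}$.

Each word is a weighted shift of the basis. If its output has first index $k$, the two distinguished letters contribute at most $k+l+2\le(l+2)(k+1)$. Hence
$$\|K^{-1}Q_lv\|\le C^ll^{(s-1)l}(N+l)^{l/2}\|v\|,\qquad v\in\mathcal P_N.\tag{3}$$
Expressing $X$ through ladder operators also gives
$$\||X|^pv\|\le (C(N+p))^{p/2}\|v\|,\qquad v\in\mathcal P_N,\ p=1,2,\dots\tag{4}$$

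Identify $\mathcal P$ with $\mathbb C[y,z]$, so that $\mathsf a^*=y$, $\mathsf a=\partial_y$, $\mathsf c^*=z$, $\mathsf c=\partial_z$, and $\Pi$ is evaluation at $y=0$. These operators and the identities (2) extend to $\mathcal L=\mathbb C[y,z,z^{-1}]$.

**Lemma 4.** *For each integer $j\ge0$ there are unique series $\Lambda_j=\sum\varepsilon^n\Lambda_{j,n}$ and $\psi_j=z^j+O(\varepsilon)\in\mathcal L[[\varepsilon]]$ such that $Q\psi_j=\Lambda_j\psi_j$ and the coefficient of $z^j$ in $\psi_j$ is $1$. The coefficient $\psi_{j,n}$ lies in $\mathcal P$. Its monomials have total degree in $[j-5n,j+5n]$ and of the parity of $j+n$. The series $\Lambda_j$ is real and even in $\varepsilon$.*

*Proof.* Drop the index $j$. The first three orders force $\Lambda_0=1$, $\Lambda_1=0$, $\Lambda_2=\omega j+\nu$. The remaining equations are, for $n\ge1$,
$$2y\partial_y\psi_n=\Pi^\perp\sum_{l=2}^n(\Lambda_l-Q_l)\psi_{n-l},$$
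$$\omega(z\partial_z-j)\Pi\psi_n-\Lambda_{n+2}z^j=-\Pi Q_2\Pi^\perp\psi_n-\sum_{l=3}^{n+2}\Pi Q_l\psi_{n+2-l}+\sum_{l=3}^{n+1}\Lambda_l\Pi\psi_{n+2-l}.$$
They determine first $\Pi^\perp\psi_n$, and then $\Pi\psi_n$ and $\Lambda_{n+2}$.

The operator $Q_l$ preserves $\mathcal P$ and changes degrees by an amount of the parity of $l$ and of modulus at most $l+2$. By induction, the degrees in $\Pi^\perp\psi_n$ are within $5n-6$ of $j$, and those in $\Pi\psi_n$ are within $5n$. The parity statements follow in the same way. Reality follows from the symmetry of $Q$. ∎

Define the formal projector
$$E_j=\frac{\langle\cdot,\psi_j\rangle\psi_j}{\langle\psi_j,\psi_j\rangle}=\sum_n\varepsilon^nE_{j,n}.$$
Each $E_{j,n}$ is self-adjoint with range in $\mathcal P_{j+5n}$. Moreover $E_j^2=E_j$, $\operatorname{Tr}E_j=1$ and $QE_j=\Lambda_jE_j$.

## 3. The main estimate

**Proposition 5.** *Each $\Lambda_{j,n}$ is a polynomial in $j$. There is $C$ such that, with $N=n+|j|$,*
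$$|\Lambda_{j,n}|\le C^nN^{1+\sigma(n-2)/2}\qquad(n\ge2,\ j\in\mathbb C),\tag{5}$$
$$\|E_{j,n}\|\le C^NN^{\sigma n/2}\qquad(n\ge1,\ j\in\mathbb N).\tag{6}$$

*Proof.* Fix $n\ge1$ and $j$. If $j\in\mathbb N$, choose two basis vectors $e,e'$ in $\mathcal P_{j+5n}$, and let $T:\mathcal L\to\mathcal L$ send $e$ to $e'$ and kill all other monomials. For other $j$, put $T=0$. Let $t$ be an indeterminate with $t^2=0$.

**Step 1: the Riccati equation.** We solve
$$(Q+\varepsilon^3tT)\psi=(1+\varepsilon^2\mu)\psi,\qquad\psi=z^je^{Z}(1+f).$$
Here $\mu$, $Z=O(\varepsilon)$ and $f=O(\varepsilon^2)$ are series in $(\varepsilon,t)$. Their coefficients lie in $\mathbb C$, in $\operatorname{span}\{z^m:m\ne0\}$, and in $y\mathcal L$, respectively.

Put $W=z\partial_zZ$. Let $Q_l^W$ be $Q_l$ with $\partial_z$ replaced by $\partial_z+(j+W)/z$, and set
$$R=\sum_{l\ge2}\varepsilon^{l-2}Q_l^W+\varepsilon t\,e^{-Z}z^{-j}Tz^je^{Z}.$$
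The equation reads $2y\partial_yf+\varepsilon^2(R-\mu)(1+f)=0$. By (2), it is equivalent to
$$\begin{aligned}f&=-\varepsilon^2(2y\partial_y)^{-1}\big[\Pi^\perp R(1+f)-\mu f\big],\\ \mu-\omega W&=\omega j+\nu+\Pi\big[(R-Q_2^W)1+Rf\big].\end{aligned}\tag{7}$$
The $z^0$ term of the second line gives $\mu$, and its other terms give $W$. So (7) is a fixed point problem for $(\mu,W,f)$.

Suppose two triples agree modulo $\varepsilon^p$ in $(\mu,W)$ and modulo $\varepsilon^{p+1}$ in $f$. Then their images agree to one more order. Iteration from $(0,0,0)$ therefore converges coefficientwise to a solution. At $t=0$ its coefficients are polynomials in $j$.

Let $j\in\mathbb N$. The recursion of Lemma 4 also applies over $\mathbb C[t]/(t^2)$, with $Q_3+tT$ in place of $Q_3$. By uniqueness, $\psi$ has coefficients in $\mathcal P$, and at $t=0$ it is a scalar multiple of $\psi_j$. Pairing the $t$-part of the equation with $\psi_j$ gives
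$$1+\varepsilon^2\mu=\Lambda_j+\varepsilon^3t\,\langle E_je',e\rangle.\tag{8}$$

**Step 2: the monomials that occur.** Call $k+|m|$ the size of $y^kz^m$. Put $L=2|j|+5n$. Let $\mathcal F_d$ be the space of series whose $\varepsilon^pt^i$ coefficient contains only monomials of size at most $5p+Li+d$. Then $\mathcal F_0$ is an algebra.

If $W\in\mathcal F_0$, each letter of $Q_l^W$ maps $\mathcal F_d$ to $\mathcal F_{d+1}$. So $\varepsilon^{l-2}Q_l^W$ maps $\mathcal F_d$ to $\mathcal F_{d+12-4l}$. The last term of $R$ takes values in $\mathcal F_0$. Hence the iteration preserves the conditions $W\in\mathcal F_0$ and $f\in\mathcal F_{-4}$.

From now on we work modulo $\varepsilon^{n+2}$, so only $l\le n+3\le4N$ matters. When the words of $Q_l^W$ act on $\mathcal F_0$, all intermediate monomials have size at most $5(n+1)+L+n+5\le21N$.

**Step 3: norms.** Put $r=\delta N^{-\sigma/2}$, with $\delta>0$ small. For $\tau>0$ define
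$$\Big\|\sum u_{pikm}\varepsilon^pt^iy^kz^m\Big\|_*=\sum|u_{pikm}|\,r^p\tau^i\sqrt{k!}\,N^{m/2}.$$
Multiplication by a $y$-independent element $u$ has norm at most $\|u\|_*$.

Suppose $\|W\|_*\le N$. On the monomials of Step 2, the letters $y$, $\partial_y$, $z$ and $\partial_z+(j+W)/z$ all have norm at most $C\sqrt N$. The letters $y$ and $\partial_y$ have the same weights $\sqrt{k+1}$ and $\sqrt k$ as in $L^2$, and the other two letters preserve $k$. The proof of (3) thus gives, for operator norms on $\mathcal F_0$,
$$\|K^{-1}\varepsilon^{l-2}Q_l^W\|_*\le r^{l-2}C^ll^{(s-1)l}N^{l/2}\le C^l\delta^{l-2}N.$$
The last step uses $l^{(s-1)l}\le C^lN^{(s-1)(l-2)}$.

Since $\|Z\|_*\le\|W\|_*$, we have $\|e^{\pm Z}\|_*\le e^N$. For $0\le m\le5N$,
$$\|e_{k,m}\|_*^2=N^m/m!\in[5^{-5N},e^N],$$
so $\|z^{-j}Tz^j\|_*\le C^N$. Choose $\tau=C_1^{-N}$ with $C_1$ large. Then the last term of $R$ has norm at most $r\le\delta$. For small $\delta$ we obtain
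$$\|K^{-1}R\|_*\le C_0N,\qquad\|K^{-1}(R-Q_2^W)\|_*\le C_0\delta N,$$
with $C_0$ independent of $n,j,\delta$.

**Step 4: an invariant set.** Consider the conditions
$$\|f\|_*\le\delta,\qquad\|W\|_*\le N,\qquad\|\mu\|_*\le(\omega+|\nu|+1)N.$$
Since $\|(2y\partial_y)^{-1}\Pi^\perp K\|_*\le1$, the first right-hand side of (7) has norm at most $Cr^2N\le C\delta^2$. Since $\Pi=\Pi K^{-1}$, the term $\Pi[\cdots]$ in the second has norm at most $2C_0\delta N$. For a fixed small $\delta$, independent of $n$ and $j$, the iteration therefore preserves these conditions.

Thus the coefficient of $\varepsilon^pt^i$ in $\mu$ is at most $CNr^{-p}\tau^{-i}$ for $p\le n+1$. By (8), the choice $(p,i)=(n-2,0)$ gives (5). The choice $(n+1,1)$ bounds each matrix entry of $E_{j,n}$ by $C^NN^{\sigma n/2}$. As $\dim\mathcal P_{j+5n}\le CN^2$, (6) follows. ∎

Set $P_n(j)=\Lambda_{j,2n}$. Then (5) gives the coefficient bound of Theorem 1. The polynomial $P_n$ depends only on the $Q_l$ with $l\le2n$. If we discard the others, (W) holds with $s=1$. Then (5) gives $P_n(j)=O(|j|^n)$, so $\deg P_n\le n$.

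**Lemma 6.** *For $v\in\mathcal P_n$ and $1\le p\le n$,*
$$\Big\|\sum_{j\le6n}E_{j,p}v\Big\|\le(Cn^{\sigma})^{p/2}\|v\|.$$

*Proof.* By Lemma 4, $E_{j,p}v=0$ for $j>n+5p$. So $E=\sum_jE_j$ is well defined on $\mathcal P[[\varepsilon]]$. The $\Lambda_j$ are distinct, so the $\psi_j$ are orthogonal and $E$ is a symmetric idempotent.

The formal Neumann series defines another symmetric idempotent,
$$\widetilde\Pi=\frac1{2\pi i}\oint_{|\zeta-1|=1}(\zeta-Q)^{-1}d\zeta,$$
and $\widetilde\Pi\psi_j=\psi_j$. Hence $\widetilde\Pi-E$ is idempotent. It is $O(\varepsilon)$, so it vanishes.

The $\varepsilon^p$ coefficient of the integrand is a sum of at most $2^p$ products
$$(\zeta-Q_0)^{-1}Q_{l_1}\cdots(\zeta-Q_0)^{-1}Q_{l_i}(\zeta-Q_0)^{-1},\qquad l_1+\dots+l_i=p.$$
When they act on $v$, all intermediate vectors lie in $\mathcal P_{3n}$. On the contour, $\|(\zeta-Q_0)^{-1}K\|\le2$. Now apply (3). ∎

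## 4. The true spectrum

Fix a cutoff $0\le\chi\le1$, equal to $1$ near $0$ and supported in a small coordinate disc on which $G\ge0.9\,I$. Define a contraction $J:L^2(\mathbb R^2)\to L^2(M)$ by
$$(Jv)(x)=\varepsilon^{-1}\chi(x)b(x)^{1/2}v(x/\varepsilon).$$
For small $\kappa>0$ put
$$n=\lfloor\kappa h^{-1/\sigma}\rfloor,\qquad\theta=\varepsilon n^{\sigma/2}\le\kappa^{\sigma/2}.$$
Until the end of Proposition 7, constants are independent of $\kappa,h,j$, and $h$ is small depending on $\kappa$.

Call a quantity *negligible* if it is bounded by $(C\theta)^n$. This property survives multiplication by $C^n$ or by a fixed power of $1/h$. We take $\kappa$ so small that all the negligible quantities below are at most $e^{-n}$.

For $0\le j\le6n$ define
$$\Lambda_j^\flat=\sum_{p\le n}\varepsilon^p\Lambda_{j,p},\qquad E_j^\flat=\sum_{p\le n}\varepsilon^pE_{j,p}.$$

**Proposition 7.** *Each $E_j^\flat$ has a unit eigenvector $\phi_j$ such that $E_j^\flat-\langle\cdot,\phi_j\rangle\phi_j$ is negligible. There is $\gamma'\in(0,\frac12]$ such that, for $j\le\gamma'n$, the eigenvalue $\lambda_j$ is simple, $\lambda_j/h-\Lambda_j^\flat$ is negligible, and $u_j-J\phi_j$ is negligible for a normalized eigenfunction $u_j$.*

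*Proof.* **Step 1: quasimodes.** For $p,l\le n$, (3), (5) and (6) give
$$\varepsilon^p\|E_{j,p}\|\le C^j(C\theta)^p,\qquad\varepsilon^p|\Lambda_{j,p}|\le(C\theta)^p,\qquad\varepsilon^l\|Q_l|_{\mathcal P_{11n}}\|\le Cn(C\theta)^l.\tag{9}$$
Let $Q^\flat=\sum_{l\le n}\varepsilon^lQ_l$. In $(E_j^\flat)^2-E_j^\flat$ and $(Q^\flat-\Lambda_j^\flat)E_j^\flat$, all terms of order at most $n$ cancel. So both are negligible.

The self-adjoint operator $E_j^\flat$ has trace $1$ and range in $\mathcal P_{11n}$, which has dimension $O(n^2)$. Hence one of its eigenvalues is negligibly close to $1$, and the others are negligible. This gives $\phi_j$.

For a unit vector $v\in\mathcal P_{11n}$, both $h^{-1}HJv-JQ^\flat v$ and $1-\|Jv\|$ are negligible. This follows from (4) and three bounds:

- On $\operatorname{supp}\chi$, the Taylor remainder of $G$ after degree $n$, and its gradient, are at most $C^nn^{(s-1)n}|x|^n$.
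- On $\operatorname{supp}\chi$, the remainder of $V$ after degree $n-2$ is at most $C^nn^{(s-1)n}|x|^{n-1}$. It comes with a factor $\varepsilon^2$.
- The function $1-\chi$ and its first two derivatives are at most $(C|x|)^n$.

So $(H/h-\Lambda_j^\flat)J\phi_j$ is negligible, and $\Lambda^\flat_j$ is negligibly close to the spectrum of $H/h$.

**Step 2: spacing.** By (5), $\varepsilon^p|\Lambda_{j,p}|\le Chn(C\theta)^{p-2}$ for complex $|j|\le7n$ and $2\le p\le n$. Cauchy's estimate gives $\partial_j\Lambda_j^\flat=h(\omega+O(\theta))$ on $[0,6n]$. Also $\Lambda_0^\flat=1+O(h)$ by (5). Thus $\Lambda_j^\flat\le1+Ch(j+1)$, and the intervals
$$I_j=[\Lambda_j^\flat-\omega h/5,\ \Lambda_j^\flat+\omega h/5],\qquad j\le6n,$$
are disjoint and increasing. By the spectral theorem, $\tilde u_j=\mathbf 1_{I_j}(H/h)J\phi_j$ differs negligibly from $J\phi_j$.

**Step 3: completeness.** We claim that, for a small constant $\gamma\in(0,1)$, no unit vector $u$ in the spectral subspace of $H/h$ for $[0,1+\gamma hn]$ is orthogonal to all the $\tilde u_j$.

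We use the standard inequality $\langle Hu,u\rangle\ge h\int b|u|^2dx_g$ (see [HK1, (3.1)]). It gives
$$\int\operatorname{dist}(x,x_0)^2|u|^2dx_g\le C\gamma hn.$$
Put $w=J^*u$, which is $\chi u$ after rescaling. Since $hn\le\theta^2$,
$$\|w\|^2\ge1-C\theta^2,\qquad\||X|w\|^2\le C\gamma n,\qquad0.9\sum_\alpha\|\pi_\alpha w\|^2\le1+C\theta.$$
For small $\theta$ we get $\|w\|^2\ge0.9$ and
$$2\|\mathsf aw\|^2+\|w\|^2=\sum_\alpha\|\pi_\alpha w\|^2\le1.2.$$
Thus $\|\Pi^\perp w\|^2\le0.15$. As $\mathsf c$ is linear in $X$ and $\pi$, we also have $\|\mathsf cw\|^2\le C(\gamma n+1)\le n/10$ when $\gamma$ is small. So the projection $v$ of $w$ onto $\operatorname{span}\{e_{0,m}:m\le n\}$ satisfies $\|v\|^2\ge0.65$.

By Lemma 6, $\sum_{j\le6n}E_j^\flat v=v+O(\theta)$. Therefore
$$\Big|\sum_{j\le6n}\langle E_j^\flat v,w\rangle\Big|\ge\tfrac12.$$
Up to a negligible error, this sum equals $\sum_j\langle v,\phi_j\rangle\langle\tilde u_j,u\rangle$. The claim follows.

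Consequently the spectrum of $H/h$ in $[0,1+\gamma hn]$ lies in $\bigcup I_j$. If $I_j\subset[0,1+\gamma hn]$, the spectral subspace of $I_j$ is spanned by $\tilde u_j$. This inclusion holds for all $j\le\gamma'n$ when $\gamma'$ is small, which proves the proposition. ∎

### Proof of Theorem 1

Fix a small $\kappa$. Suppose first that $h$ is small and $N+j\le\gamma'n$. For $N\le p\le n/2$, consecutive terms of the sequence $(Ch(p+j)^\sigma)^p$ have ratio at most $Ce^\sigma hn^\sigma\le\frac12$. By Proposition 7, the left side of (1) is at most
$$e^{-n}+2\big(Ch(N+j)^\sigma\big)^N.$$
Since $e^{-n}\le(x/n)^x$ for every $x>0$, we have $e^{-n}\le(\sigma N/n)^{\sigma N}\le(ChN^\sigma)^N$. This proves (1) in this case.

In all other cases $\varrho=h(N+j)^\sigma$ is bounded below by a positive constant. Hence $\sum_{p<N}|P_p(j)|h^p\le(C\varrho)^N$. To bound $\lambda_j$, take $j+1$ disjoint discs of radius $\ell=c\min(\sqrt h,(j+1)^{-1/2})$. On each choose a gauge with $|\mathbf A|\le C\ell$. The min–max principle gives
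$$\lambda_j\le C(h^2\ell^{-2}+\ell^2)\le Ch(1+hj)\le h(C\varrho)^N.$$
So (1) holds here too. ∎

### Proof of the Corollary

Choose $c$ with $C(2c)^\sigma\le1/e$ and $2c<\gamma'\kappa$. The first assertion then follows from (1) and Proposition 7.

For $s=1$, write $P_n(j)=\sum_{m\le n}p_{nm}j^m$. Cauchy's estimate on $|j|=n$ gives
$$|p_{nm}|\le C^nn^{n-m}\le(Ce)^n(n-m)!.$$
So $F_k(I)=\sum_mp_{m+k,m}I^m$ has the stated bounds. The sums $\sum_{k<N}h^kF_k(hj)$ and $\sum_{n<N}P_n(j)h^n$ differ by terms with $k<N\le m+k$. Each is at most $(Cc)^{m+k}$, so their total is $O(e^{-N})$ for small $c$. ∎

## 5. Eigenfunctions: proof of Theorem 2

Here $s=\sigma=1$.

### Part (a)

Expanding the exponential and using (4) gives $\|e^{c|X|^2}v\|\le Ce^m\|v\|$ for $v\in\mathcal P_m$ and small $c$. The vector $\phi_j$ is a bounded multiple of $E_j^\flat\phi_j$, and $E_{j,p}\phi_j\in\mathcal P_{j+5p}$. By (9),
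$$\|e^{c|X|^2}\phi_j\|\le C\sum_pe^{j+5p}C^j(C\theta)^p\le C^{j+1}.$$
For small $h$ and $j\le\gamma'n$, we have $\|u_j-J\phi_j\|\le e^{-n}$. This error absorbs the weight once $c\,(\operatorname{diam}M)^2\le\kappa$. In all other cases $1/h\le C(j+1)$, and the estimate is trivial.

### Part (b)

Constants may now depend on $j$. It suffices to treat the gauge $x_1dx_2$, since another analytic gauge only changes $\operatorname{Im}S$.

**Step 1: the formal WKB solution.** We recall the construction of [BR, GNRV]. Take an oriented analytic isothermal coordinate $\zeta$ centred at $x_0$, with $g=\rho|d\zeta|^2$ and $\rho(0)=1$. Choose real analytic functions $\varphi,\vartheta=O(|x|^2)$ with $\Delta_g\varphi=b$ and $\mathbf A=*d\varphi+d\vartheta$. For holomorphic $\Phi$ put
$$S=\varphi-\Phi(\zeta)-i\vartheta,\qquad\eta=2\partial_\zeta\varphi-\Phi'(\zeta).$$
A direct computation gives
$$e^{S/h}(H/h)e^{-S/h}=\tfrac4\rho\,\eta\,\partial_{\bar\zeta}+b-h\Delta_g.$$

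Treat $\zeta,\bar\zeta$ as independent complex variables. Since $b_2$ is positive definite, Rouché's theorem shows that $\xi\mapsto b_2(\zeta=1,\bar\zeta=\xi)$ has exactly one root $\xi$ in the unit disc, and that it is simple. So $\{b=1\}$ has a holomorphic branch $\bar\zeta=\xi\zeta+O(\zeta^2)$. Choose $\Phi$, with $\Phi(0)=0$, so that $\eta$ vanishes on this branch. The quadratic part $S_2$ of $S$ then has real part $\frac14(|\zeta|^2-\operatorname{Re}(\xi\zeta^2))$, which is positive definite.

Use $(\zeta,\eta)$ as complex coordinates, so that $\frac4\rho\partial_{\bar\zeta}=2b\,\partial_\eta$. We have $b-1=\eta\beta$ with $\beta(\zeta,0)=\beta_1\zeta+O(\zeta^2)$, and $\beta_1\ne0$ by non-degeneracy. Solve $(2b\partial_\eta+\beta)\mathfrak m=0$ with $\mathfrak m(\zeta,0)=1$, and put $\Delta'=\mathfrak m^{-1}\Delta_g\mathfrak m$.

The series $e^{-S/h}\mathfrak m\sum h^k\tilde a_k$ is a formal eigenfunction of $H/h$, with eigenvalue $1+h\sum h^k\mu_k$, if $\tilde a_0$ depends only on $\zeta$ and
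$$2b\,\eta\,\partial_\eta\tilde a_{k+1}=\Delta'\tilde a_k+\sum_{i\le k}\mu_i\tilde a_{k-i}.\tag{10}$$

On functions of $\zeta$ alone, $\Delta'=-\beta\partial_\zeta+\Delta'1$. Restricted to $\eta=0$, this is a triangular operator on $\mathbb C[[\zeta]]$ with distinct diagonal entries. Let $\tilde a_0=\zeta^j+\cdots$ be its eigenvector, with eigenvalue $-\mu_0$. For $k\ge1$, requiring the right side of (10) to vanish at $\eta=0$ determines $\mu_k$, and determines $\tilde a_k(\zeta,0)$ modulo $\tilde a_0$. At each stage (10) then gives $\tilde a_{k+1}-\tilde a_{k+1}(\zeta,0)$. We need these only as formal Taylor series. By induction, $\tilde a_k(\zeta,0)$ vanishes to order at least $j-2k$, and $\tilde a_k-\tilde a_k(\zeta,0)$ to order at least $j-2k+2$.

Set $x=\varepsilon X$ and multiply by $\varepsilon^{-j}b^{-1/2}$. We obtain a formal eigenvector of $Q$ with Schwartz coefficients. Its leading term is $e^{-S_2}$ times a polynomial of degree exactly $j$. By (2), this term is a multiple of some $e_{0,i}$. Hence $i=j$, and $\Gamma$ is a multiple of $e^{-S_2}$. The recursion of Lemma 4 also gives uniqueness for Schwartz coefficients, so this eigenvector is a scalar series times $\psi_j$. It follows that
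$$b(\varepsilon X)^{1/2}e^{S(\varepsilon X)/\varepsilon^2}E_je_{0,j}=\sum_{p\ge0}\ \sum_{|\alpha|\le p+j}A_{p\alpha}\varepsilon^pX^\alpha.\tag{11}$$
By parity, only terms with $p+j-|\alpha|$ even occur. We write $p+j=|\alpha|+2k$.

**Step 2: analytic bounds.** For any $n\ge1$, let $\mathcal A_n$ be the left side of (11) with $E_j$ truncated at order $n$. For a fixed small $\delta$, use the algebra norm
$$\Big|\sum c_{p\alpha}\varepsilon^pX^\alpha\Big|_n=\sum|c_{p\alpha}|(\delta/\sqrt n)^pn^{|\alpha|/2}.$$
Analyticity gives $|b(\varepsilon X)^{1/2}|_n\le C$ and $|\varepsilon^{-2}(S-S_2)(\varepsilon X)|_n\le Cn$.

Let $f\Gamma\in\mathcal P_{j+5n}$. Then $\Gamma\partial^\alpha f=(\partial+\nabla S_2)^\alpha(f\Gamma)$ lies in the same space. The ladder operator bounds and Sobolev's inequality give
$$|\partial^\alpha f(0)|\le Cn(Cn)^{|\alpha|/2}\|f\Gamma\|.$$
Hence $|f|_n\le C^n\|f\Gamma\|$. Together with (6), these bounds yield
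$$|\mathcal A_n|_n\le C^n.\tag{12}$$

Taking $n=p\ge1$ gives $|A_{p\alpha}|\le C^pp^{(p-|\alpha|)/2}\le C^pp^k$. Since $p^k\le e^pk!$,
$$|A_{p\alpha}|\le C^{1+|\alpha|+k}k!.\tag{13}$$
So the series $a_k(x)=\sum_\alpha A_{|\alpha|+2k-j,\alpha}\,x^\alpha$, with $A_{p\alpha}=0$ for $p<0$, converge on a common neighbourhood of $0$. There they satisfy $|a_k|\le C^{k+1}k!$. By Step 1, $a_0$ vanishes to order exactly $j$.

**Step 3: comparison.** Return to $n=\lfloor\kappa/h\rfloor$, with $\kappa$ small depending on $j$. Put $u=\langle e_{0,j},\phi_j\rangle u_j$. By (6), $E_j^\flat=E_{j,0}+O(\varepsilon)$, so $\|u\|\to1$.

By Proposition 7 and its proof, $u-JE_j^\flat e_{0,j}$ and its image under $H$ are negligible in $L^2$. Interior elliptic estimates lose only a power of $h$. So this difference is uniformly negligible near $x_0$. Where $\chi=1$,
$$h^{(j+1)/2}e^{S/h}JE_j^\flat e_{0,j}=\varepsilon^j\mathcal A_n(\varepsilon,x/\varepsilon).$$

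Let $|x|\le\sqrt\kappa/2$, so that $|x/\varepsilon|\le\sqrt n$. By (12), the terms of $\mathcal A_n$ of order greater than $n$ in $\varepsilon$ contribute at most $C^n(\theta/\delta)^n$. The remaining terms of $\varepsilon^j\mathcal A_n$ differ from $\sum_{k\le n/4}h^ka_k(x)$ by terms with $k\le n$ and $|\alpha|+k>n/4$. By (13), each of these is at most $C(C|x|)^{|\alpha|}(C\kappa)^k$. So their sum is $O(e^{-n})$ for small $\kappa$.

Finally, shrink $U$ so that $\operatorname{Re}S\le\kappa/2$ on $U$. The total error is then $O(e^{-\kappa/(2h)})$, which proves (b) with $c=\kappa/4$. ∎

**Remark.** Away from $x_0$, Proposition 7 uses only $H\ge hb$ and $b-b_0\ge c\min(\operatorname{dist}(\cdot,x_0)^2,1)$. The Corollary and Theorem 2(b) therefore hold, with the same proofs, on $\mathbb R^2$ when $\liminf_{|x|\to\infty}b>b_0$. This includes the setting of [GRV], without its global analytic hypotheses.

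## 6. Optimality: proof of Theorem 3

Use the coordinates $q$ of Section 2, which depend only on $g$ and the initial chart. Suppose that two fields satisfy $b'-b=t|q|^{2n}+O(|q|^{2n+1})$, with $n\ge2$ and $t\in\mathbb R$. We claim that
$$P_n^{b'}(0)-P_n^{b}(0)=t\,m_n,\qquad m_n=\int|X|^{2n}|\Gamma|^2dX\ge c^nn!.\tag{14}$$

For each field take the gauge $(\int_0^{q_1}B)\,dq_2$, and rescale $q=\varepsilon X$. The resulting formal operators $\widehat Q,\widehat Q'$ are symmetric for the same formal density $\sqrt{\det g(\varepsilon X)}\,dX$. Since $x=q+O(|q|^3)$, Lemma 4 provides formal eigenvectors $\psi,\psi'$ with eigenvalues $\Lambda_0,\Lambda_0'$. Both have leading term $\Gamma$, which depends only on $b_2$.

With $F(X)=\int_0^{X_1}(r^2+X_2^2)^n\,dr$, we have
$$\widehat Q'-\widehat Q=-t\varepsilon^{2n}(\pi_2F+F\pi_2)+O(\varepsilon^{2n+1}).$$
Insert this in $(\Lambda'_0-\Lambda_0)\langle\psi',\psi\rangle=\langle(\widehat Q'-\widehat Q)\psi',\psi\rangle$. The equation $\mathsf a\Gamma=0$ means $\pi_2\Gamma=\partial_1\Gamma$. So the coefficient of $\varepsilon^{2n}$ is
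$$-t\int F\,\partial_1|\Gamma|^2\,dX=t\,m_n,$$
which proves (14).

Choose $t_n=\pm\, n!^{2s-2}$ inductively for $n\ge2$. We give $t_n$ the sign of $P_n(0)$ for the germ $b+\sum_{2\le p<n}t_p|q|^{2p}$, and either sign if that number is zero.

The coefficients of degree $l$ in $\sum t_n|q|^{2n}$ are bounded by $C^ll!^{s-1}$. For $s=1$ this series converges near $0$. For $s>1$, every formal series with such bounds is the Taylor series of a function of Gevrey order $s$ (the Gevrey version of Borel's theorem; see [Br]).

Multiply the resulting function by a cutoff with small support, equal to $1$ near $x_0$, and add it to $b$. The perturbation is $O(|q|^4)$, so $x_0$ remains the unique minimum and stays non-degenerate. The new 2-form is exact: Stokes' theorem and $b>0$ force $\partial M\neq\emptyset$, so $H^2(M;\mathbb R)=0$.

By (14) with $t=0$, terms of degree greater than $2n$ do not affect $P_n(0)$. Hence the new field satisfies
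$$|P_n(0)|\ge|t_n|\,m_n\ge c^nn!^{2s-1}\ge(c'n^\sigma)^n.\qquad∎$$
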